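# Compatibility condition, modulation ratio and persistent mode of a finite-thickness shear layer over a cavity mouth

Claude

*Autonomous unpublished manuscript*

ABSTRACT

Spectra of incompressible cavity-flows show a dominant peak $f_a$ with sidebands at $f_a\pm f_b$, usually described by empirical rules. We derive such rules from the linearized Euler equations, for a boundary layer of thickness $\delta$ crossing a sharp-lipped mouth of length $L\gg\delta$. The unstable modes are shown to obey a single compatibility condition, with an explicit coefficient and a controlled error. No feedback law, Kutta condition or fitted constant is introduced. The condition gives the phase correction of the Rossiter formula and a persistent mode at each change of stage. For a layer of constant shear in stage $n$, it gives $f_a/f_b=n+0.187\ln n+O(1)$, which no Rossiter formula with constant coefficients can reproduce. Evaluated at laboratory values of $L/\delta$, it yields $f_b/f_a$ close to $1/3$ in stage II.

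*Introduction* - From velocity spectra measured in air, Delprat [1] characterized two stages of cavity oscillation. Stage II has $f_b/f_a\approx1/3$ and a strong right sideband $f_+$. Stage III has $f_b/f_a\approx 1/4$ and a strong left sideband $f_-$. One component, called the persistent mode, is common to both. These rules were inferred from six configurations, and they do not coincide with the Rossiter formula $St_n=f_nL/U=\kappa(n-\gamma)$ [2]. Basley et al. [3] later fitted the main peaks by
$$St_n=\frac{n-\gamma_n}{2},\qquad \gamma_n=\frac{41n-L/\theta_0}{10(17-n)},\qquad n=1,2,3,\tag{1}$$
where $\theta_0$ is the momentum thickness. We quote this fit from [4], where it is noted that there is no consensus on the origin of the frequencies.

Analytical theories of edge feedback generally use vortex sheets [5][6][7], so that the thickness of the shear layer plays no part in them. The closest to the present one is due to Howe [7], who identifies the operating stages with unstable poles of a linear response. Finite thickness has been treated by numerical global stability analysis [8]. It has also been treated by Tuerke et al., who apply Kulikovskii's reflection condition to local modes [9] or use a delayed amplitude equation [10]. Lesshafft [11] explained the spurious modes of truncated jets by a balance between exponential wave growth and algebraic pressure feedback, with a coefficient extracted from computations.

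A balance of this last kind is established here for physical edges and a layer of finite thickness, and its coefficient is obtained explicitly. The method adapts the Riemann-Hilbert technique developed for Toeplitz and Wiener-Hopf operators with singular symbols [12][13]. Logarithmic shifts of the wavenumber are known for such Toeplitz matrices [14]. As in [7], unstable modes are identified with spectral peaks.

*Shear layer model and compatibility condition* - Two thin rigid lips occupy $y=0$, $|x|>\ell=L/2$. The fluid below is at rest and the cavity walls are taken at infinity. Above, the velocity profile $V(y)$ is continuous, concave and piecewise $C^2$, with $V(0)=0$ and $V=U$ beyond some height. This is an exact steady solution of the Euler equations. Units are chosen so that $U=1$ and $\delta=U/V'(0)=1$. A *mode* is a two-dimensional linear perturbation of finite kinetic energy, with stream function $\psi(x,y)e^{-i\omega t}$ vanishing on the lips and $\omega_i>0$. Subscripts $r$ and $i$ denote real and imaginary parts.

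Let $F(k)=\int\psi(x,0)e^{-ikx}dx$ and $\sigma=\operatorname{sign}k_r$. The transform of $\psi$ is $Fe^{|k|y}$ for $y<0$. For $y>0$ it is $F\varphi(y)$, where $\varphi$ is the decaying solution of the Rayleigh equation $\varphi''-k^2\varphi=kV''\varphi/(kV-\omega)$ with $\varphi(0)=1$. Thus $\varphi=e^{-\sigma ky}m(y)/m(0)$, with
$$m(y)=1+\frac{\sigma}{2}\int_y^\infty\left(1-e^{-2\sigma k(y'-y)}\right)\frac{V''m}{kV-\omega}\,dy'.\tag{2}$$
Jumps of $V'$ in $y>0$ count as Dirac masses in $V''$.

Continuity of pressure across the mouth reads $i\omega[\psi_y]+\psi_x=0$. This means that the inverse transform of $|k|\,a\,F$ vanishes for $|x|<\ell$, where
$$a(k,\omega)=1-\frac{\sigma}{2\omega}+\frac d2,\qquad d=\sigma\int_0^\infty\frac{e^{-\sigma ky}V''\varphi}{kV-\omega}\,dy.\tag{3}$$
Finite energy means $\int(1+|k|)|F|^2dk<\infty$.

For real $k$, multiply the Rayleigh equation by $\bar\varphi$, integrate and take the imaginary part. Since $V''\le0$, no nonzero decaying solution vanishes at $y=0$, so $m(0)\neq0$. Since $-\varphi'(0)=|k|(1+d)$, we also get $|d_i|=\omega_i\int|V''||\varphi|^2|kV-\omega|^{-2}dy$. The Cauchy-Schwarz inequality in Eq. (3) then gives
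$$|d|\le\omega_i^{-1}\int_0^\infty|V''|e^{-2|k|y}dy.\tag{4}$$

The real zeros of $a$ are the Kelvin-Helmholtz waves of the free layer. We assume that for $k>0$ they are simple and form one analytic branch $\omega=\Omega(k)$, $0<k<k_c$, with $\Omega_r>0$ and $\Omega_r'>0$. We also assume that $\Omega_i$ tends to zero at both ends and that its only critical point is a nondegenerate maximum $k_m$. Zeros with $k<0$ follow from the symmetry $(k,\omega)\to(-k,-\bar\omega)$, so we take $\omega_r\ge0$.

These assumptions hold for Rayleigh's layer of constant shear, $V=\min(y,1)$. With $E=e^{-2\sigma k}-1+2\sigma k$, Eqs. (2) and (3) give
$$a=\frac{4\omega(\omega-k)+E}{2\omega(2\omega-\sigma E)},\qquad\Omega=\frac k2+\frac i2\sqrt{e^{-2k}-(1-k)^2}.\tag{5}$$
Here $k_m\approx0.797$ is the only positive root of $1-k=e^{-2k}$, and $s=-\Omega_i''(k_m)\approx0.738$.

For any admissible profile and $0<k<k_c$, define the edge coefficient $\rho$ by
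$$\ln\rho(k)=\frac{ik}{\pi}\;\mathrm{p.v.}\!\int_{-\infty}^{\infty}\ln\!\left[\frac{a(t,\Omega(k))}{1-t/k}\right]\frac{dt}{t(t-k)},\tag{6}$$
where the logarithm is continuous in $t$ and vanishes at $t=0$. It is continued analytically to nearby complex $k$. Our main result is the following.

**Compatibility condition.** *Fix $0<\eta<\Omega_i(k_m)$ and $1/2<\alpha<1$, and let $I$ be the interval on which $\Omega_i\ge\eta/2$. For $L$ large enough there is a remainder $\mathcal R(k,L)=O(L^{-\alpha})$, continuous in $L$ and analytic in $k$ in a fixed neighbourhood of $I$, with the following properties. For each integer $n$ such that $\xi_n=2\pi n/L$ lies in $I$, the equation*
$$kL=2\pi n-i\ln\left[2kL\rho(k)\right]+\mathcal R(k,L)\tag{7}$$
*has exactly one root $k_n$ near $\xi_n$. The frequency $\omega_n=\Omega(k_n)$ carries exactly one mode, up to a constant factor. There is no other mode with $\omega_r\ge0$ and $\omega_i\ge\eta$.*

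The proof occupies the next three sections.

*Edge factors* - High frequencies are excluded first. As $|\omega|\to\infty$ with $\omega_i\ge\eta$, we have $a\to1$ uniformly for real $k$. This follows from Eq. (4) for large $|k|$ and from Eq. (2) for bounded $k$. Multiplying the condition on the mouth by $\bar\psi$ and integrating gives $\int|k|a|F|^2dk=0$, which is impossible when $a_r>0$. Only a compact set of frequencies, independent of $L$, remains.

Near any frequency of this set, choose a thin double sector $\Sigma=\{|\arg(\pm k)|\le\beta\}$ that does not contain $\omega$. In $\Sigma$ we have $|kV-\omega|\ge c(1+|k|V)$, so that $\int|V''||kV-\omega|^{-1}dy$ is bounded, and is $O(|k|^{-1}\ln|k|)$ at infinity. The iteration of Eq. (2) therefore converges uniformly. For small $\beta$, the function $a$ is analytic in each half of $\Sigma$ and has no zero there other than the Kelvin-Helmholtz one, when present. It satisfies $a=1+O(k)$ at the origin, because $\int V''dy=-1$, and $a=1-\sigma/(2\omega)+O(|k|^{-1/2})$ at infinity. We take $\beta$ so that all this also holds in a slightly wider sector.

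Let $\Gamma$ be the curve $\omega=\Omega(k)$, $0<k<k_c$. In a thin neighbourhood of the arc $\Omega(I)$, put $k_0=\Omega^{-1}(\omega)$, with $|\arg k_0|<\beta/2$. The rest of the compact set is covered by finitely many discs that avoid $\Gamma$. On them, put $k_0=-i$ below $\Gamma$ and $k_0=i$ elsewhere. In all cases
$$b=\frac{a}{1-k/k_0}$$
has no zero in $\Sigma$.

Define $\nu$ by $2\pi\nu=\arg[(2\omega-1)/(2\omega+1)]$, so that $0<\nu<1/2$. We claim that $\arg b$ always changes by $2\pi\nu-\pi$ along the real axis. Away from $\Gamma$, the change of $\arg a$ is continuous in $\omega$ and equals $2\pi\nu$ modulo $2\pi$. Both quantities vanish as $\omega_i\to\infty$, so they are equal unless $\omega$ lies below $\Gamma$. The argument of $1-k/k_0$ changes by $+\pi$ or $-\pi$ according as $k_0$ is above or below the real axis. This proves the claim for $k_0=i$.

Since $\Omega_r'>0$, the point $\Omega^{-1}(\omega)$ is above the real axis just above $\Gamma$, and below it just below $\Gamma$. The claim thus holds just above $\Gamma$, and by continuity on both sides. It follows that $\arg a$ changes by $2\pi\nu-2\pi$ below $\Gamma$, which gives the claim for $k_0=-i$.

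We now write $b=b_+b_-$, with
$$\ln b_\pm(k)=\pm\frac{k}{2\pi i}\int_{-\infty}^\infty\frac{\ln b(t)\,dt}{t(t-k)},\qquad\pm k_i>0.\tag{8}$$
For a suitable $\mu$ with $\mu_r=\nu$, dividing $b$ by $(1-ik)^{-\mu}(1+ik)^{\mu-1}$ leaves a function whose logarithm is locally Lipschitz and Hölder continuous at infinity, with the same limit at both ends. By the Plemelj-Privalov theorem [15], $b_\pm=1+O(|k|^\alpha)$ at the origin, and at infinity
$$|b_+|\asymp|k|^{-\nu},\qquad|b_-|\asymp|k|^{\nu-1}.\tag{9}$$
The ratio $g=b_-/b_+=b/b_+^2=b_-^2/b$ extends to $\Sigma$, where $|g^{\pm1}-1|\le C|k|^\alpha(1+|k|)$. Near $\Gamma$, the Plemelj formulas give $g(k_0)=\rho(k_0)$.

*Feedback between the two edges* - Put $z=k\ell$. By the Paley-Wiener theorem, the condition on the mouth is equivalent to
$$|k|aF=e^{iz}G_++e^{-iz}G_-,$$
where $(k\pm i)^{-1/2}G_\pm$ belongs to the Hardy space $H^2$ of the upper or lower half-plane. The functions $(k\pm i)^{1/2}e^{\pm iz}F$ belong to the same spaces. Set
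$$X=k(1-k/k_0)F,\qquad u=e^{iz}G_+/b_+,\qquad w=e^{-iz}G_-/b_-.$$
On the real axis the condition takes either of the equivalent forms
$$\sigma b_+X=g^{-1}u+w,\qquad\sigma b_-X=u+gw.\tag{10}$$
The entire function $X$ must vanish at $0$ and at $k_0$. We first solve Eq. (10) without the condition at $k_0$.

When $b_\pm=1$, Eq. (10) is solved by Bessel functions. Indeed $2\sigma J_p=H_p^{(1)}+H_p^{(2)}$ on the whole real axis for $p=0,1$, if $H_p^{(1)}$ is continued through the upper half-plane and $H_p^{(2)}$ through the lower one. We use these solutions in a variation of constants.

In the upper half-plane let $q=u$ and $\mathcal H_p=H^{(1)}_p(z)$, and take the upper signs below. In the lower half-plane let $q=w$ and $\mathcal H_p=H_p^{(2)}(z)$, and take the lower signs. Put $Q=b_\pm X$ outside $\Sigma$, and $Q=b_\pm X-\sigma(g^{\mp1}-1)q$ inside. Define the row vector $Z=(A,B)$ by
$$q=A\mathcal H_0+Bz\mathcal H_1,\qquad Q=2AJ_0+2BzJ_1.\tag{11}$$
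The determinant of this system is the constant $D=\pm4i/\pi$, and
$$DA=z(2J_1q-\mathcal H_1Q),\qquad DB=\mathcal H_0Q-2J_0q.\tag{12}$$

By Eq. (10), $Q=\sigma(u+w)$ on both sides of the real axis. The Bessel identity then shows that $Z$ has no jump there. On the four rays that bound $\Sigma$, Eq. (12) gives the jump
$$j=Z_{out}-Z_{in}=Z_{in}W,\qquad W=\frac{\sigma(g^{\mp1}-1)}{D}\begin{pmatrix}\mathcal H_0\\ z\mathcal H_1\end{pmatrix}\begin{pmatrix}-z\mathcal H_1&\mathcal H_0\end{pmatrix}.$$
The Hankel functions decay exponentially on these rays. With $\varepsilon=L^{-\alpha}$,
$$|W|\le C\varepsilon|z|^\alpha(1+\ln^2|z|)e^{-c|z|}.\tag{13}$$

Let $\mathcal Cj$ be the Cauchy integral over the rays that has the jump $j$. At fixed $L$, the Hardy space bounds and Eq. (12) give $|Z|\le C(1+|z|)^N(1+|\ln|z||)\,|z_i|^{-1/2}$ for some $N$. Moreover $j$ is $O(|z|^{\alpha-1/2}\ln|z|)$ at the origin and decays exponentially. The function $Z-\mathcal Cj$ is analytic for $z\ne0$. Averaging it over discs shows that its singularity at the origin is removable and that it grows at most polynomially. It is therefore a polynomial.

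This polynomial is found on the imaginary axis, where $H^2$ functions are $o(|k|^{-1/2})$. By Eq. (9),
$$u=o(|z|^\nu)e^{-|z|},\qquad w=o(|z|^{1-\nu})e^{-|z|},\qquad Q=o(|z|)e^{|z|}.$$
Hence $A=o(|z|^{3/2})$ and $B=o(|z|^{1/2})$, and the polynomial has the form $(A_1z+A_0,\,B_0)$. It follows that $u=H_0^{(1)}[(A_1-iB_0)z+O(1)]$, and $\nu<1/2$ forces $A_1=iB_0$. Finally, $X(0)=0$ means $A(0)=0$. Thus
$$Z=B_0\,(iz,1)+\mathcal Cj-\big((\mathcal Cj)_1(0),\,0\big),\qquad j=Z_{in}W.\tag{14}$$

This is a linear equation for $j$, which we measure by the norm $\|j\|_{L^2}+\|j/z\|_{L^1}$. The boundary values of $\mathcal C$ are bounded operators on $L^2$ of the rays, and $|\mathcal Cj(0)|\le\|j/z\|_{L^1}$. By Eq. (13) and $\alpha>1/2$, both $W$ and $W/z$ are $O(\varepsilon)$ in $L^1$ and $L^2$, and $W$ is $O(\varepsilon)$ in $L^\infty$. The operator acting on $j$ and the forcing term are therefore $O(\varepsilon)$. For large $L$, Eq. (14) has exactly one solution for each $B_0$, given by a Neumann series that is analytic in $\omega$ and continuous in $L$. Taking $B_0=1$, we obtain
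$$A=iz+O(\varepsilon),\qquad B=1+O(\varepsilon/|z|)\tag{15}$$
for $|z|\ge1$ in any closed sector that avoids the rays.

Conversely, this solution defines $q$, $Q$ and $X$ through Eq. (11). By construction $q$ has no jump on the rays, and $X$ has none on the rays or on the real axis. The density $j$ is analytic near the rays, so the path of integration may be displaced. At fixed $L$, the functions $A-iz$ and $(1+|z|)(B-1)$ are then bounded everywhere. Hence $X$ is entire, of exponential type $\ell$, and vanishes at the origin. At infinity we find $G_+=O(|k|^{-1/2-\nu})$ and $G_-=O(|k|^{\nu-1/2})$, and both have at most logarithmic singularities at the origin. On the real axis $X=O(|k|^{1/2+\nu})$.

If $X(k_0)=0$, the function $F=X/[k(1-k/k_0)]$ is entire and $O(|k|^{\nu-3/2})$ on the real axis. It is the transform of a function supported on the mouth, and the energy is finite because $\nu<1/2$. We conclude that a mode exists if and only if $X(k_0)=0$, and that it is then unique up to a factor.

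*Selected frequencies* - Away from $\Gamma$ we have $k_0=\pm i$. In terms of modified Bessel functions, Eqs. (11) and (15) give at $z=\pm i\ell$
$$|Q|=2\ell\,[I_0(\ell)\pm I_1(\ell)]+O(\varepsilon I_0(\ell)).$$
Since $2\ell(I_0-I_1)\sim I_0$, this does not vanish for large $L$, and there is no mode.

Near $\Gamma$ the point $k_0$ lies inside $\Sigma$. There $u$ and $w$ are continued by the first formula of Eq. (11), and the condition $X(k_0)=0$ becomes $u+\rho w=0$. With $P_\pm=(2/\pi z)^{1/2}e^{\pm i(z-\pi/4)}$, the Hankel expansions are
$$H_0^{(1)}=P_+\Big[1-\frac{i}{8z}+O(z^{-2})\Big],\qquad H_1^{(1)}=-iP_+\Big[1+\frac{3i}{8z}+O(z^{-2})\Big],$$
$$H_0^{(2)}=P_-[1+O(z^{-1})],\qquad H_1^{(2)}=iP_-[1+O(z^{-1})].$$
The leading terms cancel in $u$ and add in $w$. By Eq. (15),
$$u=\tfrac12P_+[1+O(\varepsilon)],\qquad w=2izP_-[1+O(\varepsilon)].$$
The condition for a mode is therefore
$$e^{ik_0L}=2k_0L\,\rho(k_0)\,[1+O(\varepsilon)].$$
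Physically, the growth of the wave across the mouth compensates a feedback that decays as $1/L$. Taking logarithms gives Eq. (7). After division by $L$, its right-hand side is $\xi_n+O(L^{-1}\ln L)$ and has derivative $O(1/L)$. It is thus a contraction near $\xi_n$, with exactly one fixed point. Any root with $\Omega_i\ge\eta$ has $\xi_n\in I$ for large $L$. This completes the proof.

*Modulation frequency and persistent mode* - One iteration of Eq. (7) gives
$$k_n=\xi_n-\frac iL\ln[4\pi n\rho(\xi_n)]+O(L^{-1-\alpha}).$$
The Strouhal number $St_n=L\,\mathrm{Re}\,\omega_n/2\pi$ is then
$$St_n=n\frac{\Omega_r}{\xi_n}+\frac{1}{2\pi}\Big[\Omega_r'\arg\rho+\Omega_i'\ln(4\pi n|\rho|)\Big]+O(L^{-\alpha}),\tag{16}$$
with all functions evaluated at $\xi_n$.

To obtain the spacing of the modes, let $n$ vary continuously in Eq. (7). The remainder is analytic, so its derivatives are also $O(L^{-\alpha})$, and $dk/dn=2\pi/(L+O(1))$. Hence $dSt/dn=\mathrm{Re}\,\Omega'(k_n)+O(1/L)$. Expanding about $\xi_n$ and integrating from $n$ to $n+1$ gives
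$$St_{n+1}-St_n=\Omega_r'(\xi_n)+\Omega_i''(\xi_n)\frac{\ln L}{L}+O(1/L).\tag{17}$$
The position of a peak is thus set by the phase velocity. Its distance to the next peak is set by the group velocity, reduced near $k_m$ by the curvature of the growth rate.

The same differentiation shows that $\mathrm{Im}\,\omega_n$, regarded as a function of $\xi_n$, tends to $\Omega_i$ together with its first two derivatives. For large $L$ it therefore increases up to a single maximum and then decreases. Consequently *the two most unstable modes are neighbours*. We call the index of the most unstable mode the stage, its frequency $f_a$, and the difference frequency of the pair $f_b$.

When the stage changes as $L$ varies, two modes $n$ and $n+1$ have the same maximal growth rate. By continuity they form the leading pair on both sides of the jump, so that
$$\text{stage }n:\quad f_a=f_n,\ \ f_+=f_{n+1};\qquad\qquad\text{stage }n+1:\quad f_a=f_{n+1},\ \ f_-=f_n.\tag{18}$$
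Mode $n$ is the persistent mode. Across the jump $f_b$ is continuous, the leading sideband changes side, and $f_a/f_b$ increases by exactly one. In this description the ratios reported in [1] are not independent. A ratio $1/3$ before the jump implies a ratio $1/4$ after it, and a persistent mode at $3/4$ of the upper frequency.

*Comparison with measured spectra* - The error estimate is asymptotic and gives no numerical bound at laboratory values of $L/\delta$. This section is therefore an illustration and is not part of the proof. We use the layer of constant shear, drop $\mathcal R$, and take $\delta=4\theta_0$, the vorticity thickness of a hyperbolic-tangent layer.

The integral in Eq. (6) was evaluated by hand with the trapezoidal rule in $\ln|t|$, using the step $\ln3$ and a correction for the pole at $t=k$. The pole $k_p$ of $a$, defined by $E(k_p)=2\Omega(k)$ in the first quadrant, was divided out beforehand. At $k=0.29-0.16i$, $0.70-0.22i$ and $0.95-0.27i$, the quantity $\ln[\rho(1-k/k_p)]$ is about $0.24+0.51i$, $0.23+0.54i$ and $0.20+0.59i$. Interpolating these slowly varying values and iterating Eq. (7) gives Table 1.

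| $L/\delta$ | $n$ | $k_n$ | $\ln\rho$ | $\omega_n$ | $St_n$ |
|---|---|---|---|---|---|
| 16.5 | 1 | $0.335-0.199i$ | $0.73-0.22i$ | $0.225+0.044i$ | 0.59 |
| 16.5 | 2 | $0.698-0.252i$ | $0.95-0.70i$ | $0.368+0.092i$ | 0.97 |
| 16.5 | 3 | $1.051-0.276i$ | $0.98-1.26i$ | $0.472+0.079i$ | 1.24 |
| 19.6 | 1 | $0.286-0.167i$ | $0.71-0.14i$ | $0.197+0.042i$ | 0.61 |
| 19.6 | 2 | $0.596-0.212i$ | $0.94-0.54i$ | $0.327+0.095i$ | 1.02 |
| 19.6 | 3 | $0.898-0.237i$ | $1.05-1.00i$ | $0.433+0.102i$ | 1.35 |
| 23.4 | 1 | $0.243-0.139i$ | $0.68-0.07i$ | $0.170+0.039i$ | 0.63 |
| 23.4 | 2 | $0.506-0.177i$ | $0.92-0.40i$ | $0.286+0.094i$ | 1.07 |
| 23.4 | 3 | $0.762-0.200i$ | $1.06-0.77i$ | $0.387+0.115i$ | 1.44 |

**Table 1** Approximate roots of the compatibility condition for the layer of constant shear.

| configuration in [1] | $L/\theta_0$ | measured $St$ | $St_1,St_2,St_3$ from Table 1 |
|---|---|---|---|
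| $R=1.5$, $U=1.77$ m/s | 66 | 0.63, **0.97**, 1.29 | 0.59, 0.97, 1.24 |
| $R=1.5$, $U=2.10$ m/s | 68 | (0.58), **0.96**, (1.39) | 0.59, 0.97, 1.24 |
| $R=2$, $U=1.90$ m/s | 78 | 0.66, **1.05**, 1.42 | 0.61, 1.02, 1.35 |
| $R=1.5$, $U=2.84$ m/s | 78 | 0.66, 1.02, **1.42** | 0.61, 1.02, 1.35 |
| $R=2$, $U=1.71$ m/s | 79 | 0.67, **1.05**, 1.40 | 0.61, 1.02, 1.35 |
| $R=2$, $U=2.18$ m/s | 93 | 0.68, **1.09**, 1.49 | 0.63, 1.07, 1.44 |

**Table 2** Peaks measured in [1] and predictions at the nearest $L/\delta$ ($R$ is the cavity aspect ratio). Dominant peaks are in bold and barely visible ones in parentheses. In the other stage II cases the first entry corresponds to $f_a-f_b$. In the stage III case it is the peak interpreted in [1] as a subharmonic of the shear layer frequency.

The well-defined peaks are reproduced to within about 3% for $n=2$, 5% for $n=3$ and 9% for $n=1$, together with their drift in $L/\theta_0$. All nine predicted values lie within 5% of the fit (1). By comparison, the standard Rossiter constants give 0.43, 1.00 and 1.57 whatever the thickness.

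The predicted ratio $(f_3-f_2)/f_2$ takes the values 0.28, 0.33 and 0.35, against 0.35 to 0.38 for the measured $f_b/f_a$ in stage II. A ratio near $1/3$ therefore arises without any frequency locking. Mode 3 overtakes mode 2 between $L/\theta_0=66$ and $78$, which is earlier than in the $R=2$ experiments. The agreement also depends on the choice of $\delta$, since a change of 20% moves the Strouhal numbers by 3 to 9%.

*Concluding remarks* - For the layer of constant shear the results take a simple form. Since $\Omega_r=k/2$, Eq. (16) becomes
$$St_n=\frac{n-\gamma_n}{2},\qquad\gamma_n=-\frac{\arg\rho(\xi_n)}{2\pi}-\frac{\Omega_i'(\xi_n)}{\pi}\ln\big(4\pi n|\rho(\xi_n)|\big)+O\big((\delta/L)^\alpha\big),\tag{19}$$
with $\xi_n=2\pi n\delta/L$. This has the form of Eq. (1), with a derived phase correction in place of the fitted one. As in the fit, its leading term changes from positive to negative at a fixed value of $L/n$, here $2\pi\delta/k_m$.

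Because $\Omega_r''=0$, the derivative of the growth rate with respect to $\xi_n$ is $\Omega_i'+O(\delta/L)$. The stage is therefore $n=k_mL/(2\pi\delta)+O(1)$, and $\gamma_n$ remains bounded for this mode. Eqs. (17) and (19) then give
$$\frac{f_bL}{U}=\frac12-s\,\frac{\delta}{L}\ln\frac L\delta+O\!\left(\frac\delta L\right),\qquad\frac{f_a}{f_b}=n+\frac{sk_m}{\pi}\ln n+O(1),\tag{20}$$
with $s\approx0.738$ and $sk_m/\pi\approx0.187$. A Rossiter formula with constant coefficients gives $f_a/f_b=n-\gamma$, and the values 3 and 4 of [1] extrapolate to $n+1$. Both differ from Eq. (20) by an amount that grows without bound.

The analysis is linear, inviscid and two-dimensional, and the coefficient $2kL\rho$ is specific to thin lips with distant walls. It does not determine saturated amplitudes or the effect of square corners and recirculation. Nor does it describe the very low-frequency modulation $\Delta_f$ reported in [1].
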